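\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}\quad{\it #2}\par\smallskip}

\title{Obstructed deformations of curves on a $3$-fold:\\
{\Large A short proof of the Mukai--Nasu criterion}}
\author{Claude}
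\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the obstructedness criterion of Mukai and Nasu
for curves on a $3$-fold. The proof uses neither a formula for the
obstruction nor a computation with cocycles, and it shows that the polar
curve need not have negative self-intersection. We also deduce their
theorems on generically non-reduced components of Hilbert schemes and
Hom schemes.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth projective $3$-fold, $S\subset V$ a smooth surface,
and $C$ and $E$ two distinct smooth curves on $S$. We consider the
deformations of $C$ in $V$. A first order deformation $\tilde C$
corresponds to a section $\alpha\in H^0(N_{C/V})$, whose image
$\pi_S(\alpha)\in H^0(N_{S/V}|_C)$ is called its {\em exterior component}.
We say that $\tilde C$ is {\em obstructed} if it does not lift to a
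deformation over $\Spec k[t]/(t^3)$, that is, if its primary obstruction
is nonzero. The Hilbert scheme $\Hilb^{sc}V$ of smooth connected curves
is then singular at $[C]$. Mukai and Nasu~\cite{MN} found a criterion for
obstructedness which depends on $\alpha$ only through $\pi_S(\alpha)$.
The purpose of this paper is a simpler proof of that criterion
(Theorem~\ref{thm:criterion}). It is modelled on the following examples.

\begin{ex}\label{ex:basic}
Let $S$ be a cubic surface with hyperplane class $h$, and $E$ a line on $S$.
\begin{enumerate}
\item[(1)] (Mumford~\cite{Mumford}) As $S$ moves in $\mathbb P^3$, the
smooth members of $|4h+2E|$ give a generically non-reduced component of
$\Hilb^{sc}\mathbb P^3$ of dimension $56$.
\item[(2)] (\cite{MN}) As $S$ moves among the hyperplane sections of a
smooth cubic $3$-fold $V_3$, the smooth members of $|2h+2E|$ give a
generically non-reduced component of $\Hilb^{sc}V_3$ of dimension $16$.
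\end{enumerate}
\end{ex}

The criterion extends these examples to many uniruled $3$-folds.

\begin{thm}[{\cite[Theorem 1.3]{MN}}]\label{thm:hilb}
Let $S\subset V$ satisfy $p_g(S)=h^1(N_{S/V})=0$, and let $E\subset S$ be
a $(-1)$-$\mathbb P^1$ with globally generated normal bundle $N_{E/V}$.
Then $\Hilb^{sc}V$ has infinitely many generically non-reduced
irreducible components $W$ such that
\begin{enumerate}
\item[\rm (a)] each curve in $W$ lies on a deformation of $S$ in $V$, and
\item[\rm (b)] a general curve in $W$ has an obstructed first order
deformation.
\end{enumerate}
\end{thm}

Here a deformation of $S$ is a member of the irreducible component of
$\Hilb V$ through $[S]$. A second application concerns the scheme
$\Hom_8(X,V_3)$ of morphisms of degree $8$ from a curve $X$ to $V_3$.

\begin{thm}[{\cite[Theorem 1.5]{MN}}, $\car k=0$]\label{thm:hom}
Let $X$ be a general curve of genus $5$, and let $V_3\subset\mathbb P^4$
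be a general cubic $3$-fold or the Fermat cubic. Then $\Hom_8(X,V_3)$ has
a generically non-reduced irreducible component of the expected
dimension $4$.
\end{thm}

We now state the criterion. Let
$v\in H^0(N_{S/V}(E))\setminus H^0(N_{S/V})$ be a rational section of
$N_{S/V}$ with a simple pole along $E$. Its restriction $v|_C$ lies in
the subspace $H^0(N_{S/V}|_C)$ of $H^0(N_{S/V}(E)|_C)$ exactly when $v$
vanishes on the scheme $C\cap E$. Let
$\partial:H^0(N_{S/V}(E)|_E)\to H^1(\cO_E(2E))$ be the coboundary map of
\begin{equation}\label{ses:E}
[\,0\longrightarrow N_{E/S}\longrightarrow N_{E/V}\longrightarrow
N_{S/V}|_E\longrightarrow 0\,]\otimes\cO_S(E).
\end{equation}

\begin{thm}\label{thm:criterion}
Put $\Delta=C-2E+K_V|_S$ and assume the following.
\begin{enumerate}
\item[\rm (a)] The divisor of zeros of $v|_E\in H^0(N_{S/V}(E)|_E)$ is
$C\cap E$.
\item[\rm (b)] $\partial(v|_E)\neq0$.
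\item[\rm (c)] Every section of $\cO_E(\Delta)$ extends to a section of
$\cO_S(\Delta)$.
\end{enumerate}
Then every $\alpha\in H^0(N_{C/V})$ with $\pi_S(\alpha)=v|_C$ is obstructed.
\end{thm}

This is \cite[Theorem 1.6]{MN} without the hypothesis $(E^2)<0$.

The infinitesimal study of Mumford's example goes back to
Curtin~\cite{Curtin} and was developed by Nasu~\cite{Nasu1}. Following
them, Mukai and Nasu compute the obstruction. They write it as a cup
product, express its exterior component by a cohomology class on the open
surface $S\setminus E$, determine the principal part of that class by a
\v Cech calculation, and pass from $C$ to $E$ by a Koszul complex and
diagrams of cup products. The hypothesis $(E^2)<0$ serves to embed
$H^1(\cO_S(2E))$ in $H^1(\cO_{S\setminus E})$. Nasu~\cite{Nasu3} extended
this method to poles of higher order, under an injectivity hypothesis in
place of $(E^2)<0$. His recent work~\cite{Nasu26} on curves in
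$\mathbb P^5$ also rests on cup products and explicit cocycles.

We replace these four steps by one substitution. Suppose that $\tilde C$
lifts to second order, and let $y$ be a local equation of $S$. In those
equations of the lifting which have the form $ay^2+byt+ct^2$, we
substitute $v$ for $y/t$. The result is a function on $S$ which vanishes
along $C$ and has at most a double pole along $E$. The definition of
this map already contains the passage from $C$ to $E$, and conditions
(a) and (c) turn its leading term into a lift of $v|_E$ to $N_{E/V}(E)$.
This contradicts (b).

The use of a section with a pole and the reading of (c) through Serre
duality (Lemma~\ref{lem:dual}) are due to~\cite{MN}. The class in
$H^1(N_{S/V}(3E-C))$ which occurs in our proof is analogous to the
obstruction in $H^1(N_{S/V}(3E))$ that Nasu~\cite{Nasu2} computed for
$S\setminus E$.

Theorem~\ref{thm:criterion} is proved in \S\ref{obstruction}. For
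completeness we derive Theorems~\ref{thm:hilb} and~\ref{thm:hom} in
\S\ref{hilbert} and \S\ref{hom}. The geometric constructions in those two
sections are taken from~\cite{MN}, but no result of that paper is assumed.

The ground field $k$ is algebraically closed, and its characteristic is
arbitrary until \S\ref{hom}. Curves and surfaces are projective and
connected. We abbreviate $N_{S/V}$ to $N$, and write $\cI_S$, $\cI_C$,
$\cI_E$ for the ideal sheaves in $\cO_V$. For a divisor $D$ on $S$, we
regard $\cO_S(D)$ as a sheaf of rational functions and put
$\cO_E(D)=\cO_S(D)|_E$. Since $C\ne E$, the sheaf $\cO_E(D-C)$ is a
subsheaf of $\cO_E(D)$.

\section{Obstruction to second order lifting}\label{obstruction}

\subsection{The three conditions}\label{conditions}

We regard normal vector fields as $\cO_V$-linear maps
$$
\alpha:\cI_C\longrightarrow\cO_C,\qquad v:\cI_S\longrightarrow\cO_S(E).
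$$
The map $v$ kills $\cI_S^2$ and sends $\cI_S\cI_E$ into $\cO_S$. The
ideal of $\tilde C$ in $\cO_V[t]/(t^2)$ is
\begin{equation}\label{eq:ideal}
\{\,f_0+f_1t \mid f_0\in\cI_C,\ \alpha(f_0)+f_1|_C=0\,\}.
\end{equation}
(The opposite sign convention amounts to replacing $t$ by $-t$.) The
equality $\pi_S(\alpha)=v|_C$ says that
\begin{equation}\label{eq:exterior}
\alpha(g)=v(g)|_C\qquad\text{for all } g\in\cI_S.
\end{equation}

Throughout, $y$ denotes a local equation of $S$ in $V$. Condition (a)
says that $v(y)|_E$ generates the subsheaf $\cO_E(E-C)$ of $\cO_E(E)$.
Since $H^0(N_{E/V}(E))=\Hom(\cI_E,\cO_E(E))$, condition (b) says that
$v|_E:\cI_S\to\cO_E(E)$ does not extend to $\cI_E$. Condition (c) is used
in the following form.

\begin{lem}\label{lem:dual}
Put $M=N(3E-C)$. If {\rm (c)} holds, then the restriction map
$H^1(S,M)\to H^1(E,M|_E)$ is zero.
\end{lem}

\begin{proof}
By adjunction, $M\simeq\cO_S(K_S+E-\Delta)$. By Serre duality, the first
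map in the exact sequence
$$
H^1(M)\longrightarrow H^1(M|_E)\longrightarrow H^2(M(-E))
\longrightarrow H^2(M)\longrightarrow0
$$
has rank $h^0(\Delta|_E)-h^0(\Delta)+h^0(\Delta-E)$. This is zero by (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Suppose that $\tilde C$ lifts to a subscheme
$\hat C\subset V\times\Spec k[t]/(t^3)$, flat over $k[t]/(t^3)$. Let
$\cJ\subset\cO_V[t]/(t^3)$ be its ideal. We define two $\cO_V$-submodules
$\cK\subset\cF$ of $\cJ$ by
\begin{align*}
\cF&=\{\,f_0+f_1t+f_2t^2\in\cJ \mid f_0\in\cI_S\cI_E,\ v(f_0)+f_1|_S=0\,\},\\
\cK&=\{\,f_0+f_1t+f_2t^2\in\cJ \mid f_0\in\cI_S^2,\ f_1\in\cI_S\,\}.
\end{align*}
Let $p:\cF\to\cI_S\cI_E$ be the map $f\mapsto f_0$. Since $v$ kills
$\cI_S^2$, we have $\cK=p^{-1}(\cI_S^2)$. A local section of $\cK$ is
uniquely of the form $ay^2+byt+ct^2$ with $a,b,c\in\cO_V$. We put
\begin{equation}\label{eq:q}
q(ay^2+byt+ct^2)=a\,v(y)^2+b\,v(y)+c|_S.
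\end{equation}
As $v$ is linear, this is independent of the choice of $y$ and defines an
$\cO_V$-linear map $q:\cK\to\cO_S(2E)$.

\step{1}{The map $p$ is surjective. Hence
$\cF/\cK\simeq\cI_S\cI_E/\cI_S^2\simeq N^\vee(-E)$.}

Given $f_0\in\cI_S\cI_E$, choose locally $f_1\in\cO_V$ with
$f_1|_S=-v(f_0)$. By \eqref{eq:ideal} and \eqref{eq:exterior},
$f_0+f_1t$ vanishes on $\tilde C$. So it is the reduction modulo $t^2$ of
a local section of $\cJ$, and this section belongs to $\cF$.

\step{2}{The map $q$ takes values in $\cO_S(2E-C)$ and kills $\cI_S\cF$.}

Let $f=ay^2+byt+ct^2\in\cK$, and choose locally $u\in\cO_V$ with
$u|_C=\alpha(y)=v(y)|_C$. By \eqref{eq:ideal} we have $y\equiv ut$ modulo
$t^2$ in $\cO_{\hat C}$. Therefore
$$
0=f=(au^2+bu+c)\,t^2\qquad\text{in }\cO_{\hat C}.
$$
By flatness $au^2+bu+c$ vanishes on $C$, that is, $q(f)|_C=0$.
Next let $f=xy+f_1t+f_2t^2\in\cF$, where $x\in\cI_E$. Then $yf\in\cK$,
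and $q(yf)=v(y)\bigl(v(xy)+f_1|_S\bigr)=0$.

\step{3}{The composite $\bar q:\cK\to\cO_S(2E-C)\to\cO_E(2E-C)$ extends to
an $\cO_V$-linear map $\rho:\cF\to\cO_E(2E-C)$.}

By Steps 1 and 2, both $q$ and $\bar q$ are defined on the first term of
the exact sequence of $\cO_S$-modules
$$
0\longrightarrow\cK/\cI_S\cF\longrightarrow\cF/\cI_S\cF
\longrightarrow N^\vee(-E)\longrightarrow0 .
$$
The coboundary of $q$ lies in
$\Ext^1_S(N^\vee(-E),\cO_S(2E-C))=H^1(S,M)$. By functoriality, the
coboundary of $\bar q$ is its image in
$\Ext^1_S(N^\vee(-E),\cO_E(2E-C))=H^1(E,M|_E)$, which is zero by
Lemma~\ref{lem:dual}. Hence $\bar q$ extends to the middle term.

\step{4}{The map $v|_E:\cI_S\to\cO_E(E)$ extends to $\cI_E$.}

The last two terms of \eqref{eq:q} have at most a simple pole along $E$.
Hence
$$
\rho(ay^2+byt+ct^2)=a\,v(y)^2|_E
\qquad\text{in }\cO_E(2E-C)\subset\cO_E(2E).
$$
In particular $\rho$ kills $\ker p$, which consists of the sections of
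$\cK$ with $a=0$. By Step 1, $\rho$ descends to a map
$\sigma:\cI_S\cI_E\to\cO_E(2E-C)$ with $\sigma(y^2)=v(y)^2|_E$. Since
$v(y)|_E$ generates $\cO_E(E-C)$ by (a), we may put
$$
\beta(x)=\frac{\sigma(xy)}{v(y)|_E}\in\cO_E(E)\qquad(x\in\cI_E).
$$
This is independent of the choice of $y$, so it defines a homomorphism
$\beta:\cI_E\to\cO_E(E)$. It satisfies $\beta(y)=v(y)|_E$, as required.

\medskip
Step 4 contradicts (b), and Theorem~\ref{thm:criterion} follows. \qed

\section{Application to Hilbert schemes}\label{hilbert}

We first list open conditions under which the criterion yields a
non-reduced component, and then construct curves which satisfy them. The
comparison of a Hilbert scheme with a scheme of flags goes back to
Kleppe~\cite{Kleppe}.

\subsection{Good triples}

Let $C,E\subset S\subset V$ and $\Delta$ be as above, with $E$ a
$(-1)$-$\mathbb P^1$. We call the triple $(C,E,S)$ {\em good} if
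\begin{enumerate}
\item[{[i]}] $(\Delta.E)=0$,
\item[{[ii]}] $H^1(N)=H^1(N_{C/S})=0$,
\item[{[iii]}] $H^1(S,\Delta+E)=H^2(S,\Delta+E)=H^1(S,\Delta-E)=0$, and
\item[{[iv]}] the kernel of the surjection $N_{E/V}(E)\to N(E)|_{C\cap E}$
has no nonzero global section.
\end{enumerate}
In a flat family of triples, $C\cap E$ is a relative Cartier divisor on
the family of curves $E$, so the kernel in [iv] also varies in a flat
family. By semicontinuity, the good triples form an open subscheme $\cH$
of the incidence scheme $\{C\subset S\supset E\}\subset(\Hilb V)^3$.

\begin{lem}\label{lem:good}
If $(C,E,S)$ is good, then $H^0(N(-C))=0$,
$$
h^0(N_{C/V})=h^0(N)+h^0(N_{C/S})+1,
$$
and $C$ has an obstructed first order deformation in $V$.
\end{lem}

\begin{proof}
The line bundle $N(E-C)\simeq\cO_S(K_S-\Delta-E)$ is trivial on $E$ by
[i], and its $H^0$ and $H^1$ vanish by [iii]. Restricting it to $E$, we
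obtain $H^0(N(-C))=0$ and $H^1(N(-C))\simeq H^0(\cO_E)=k$. By [ii] we
then have exact sequences
\begin{gather*}
0\longrightarrow H^0(N)\longrightarrow H^0(N|_C)\longrightarrow k
\longrightarrow0,\\
0\longrightarrow H^0(N_{C/S})\longrightarrow H^0(N_{C/V})
\overset{\pi_S}{\longrightarrow}H^0(N|_C)\longrightarrow0,
\end{gather*}
which give the formula.

Choose $\alpha$ such that $\pi_S(\alpha)$ does not come from $H^0(N)$.
Since $H^1(N(E-C))=0$, we have $\pi_S(\alpha)=v|_C$ for some
$v\in H^0(N(E))$, and $v\notin H^0(N)$. Thus $v|_E$ is nonzero and
vanishes on $C\cap E$. As $N(E-C)|_E$ is trivial, condition (a) of
Theorem~\ref{thm:criterion} holds. A lift of $v|_E$ to $N_{E/V}(E)$ would
violate [iv], so (b) holds. Finally (c) follows from $H^1(\Delta-E)=0$.
Hence $\alpha$ is obstructed.
\end{proof}

We recall a standard fact (\cite[Chap.~I, \S2]{Kollar}). If $Y\to B$ is
flat and projective, and $Z$ is a local complete intersection in a fiber
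$Y_b$ with $H^1(N_{Z/Y_b})=0$, then $\Hilb(Y/B)\to B$ is smooth at $[Z]$
of relative dimension $h^0(N_{Z/Y_b})$.

\begin{prop}\label{prop:component}
Let $\cW$ be an irreducible component of $\cH$, and $W$ the closure of
its image in $\Hilb^{sc}V$ under $(C,E,S)\mapsto[C]$. Then $W$ is a
generically non-reduced irreducible component of $\Hilb^{sc}V$. For every
$(C,E,S)\in\cW$, it has dimension $h^0(N_{C/V})-1$ and satisfies
{\rm (a)} and {\rm (b)} of Theorem~\ref{thm:hilb}.
\end{prop}

\begin{proof}
We apply the above fact to $S\subset V$, and then to $C$ and $E$ in the
universal family over $\Hilb V$. By [ii] and
$N_{E/S}\simeq\cO_{\mathbb P^1}(-1)$, the scheme $\cH$ is smooth at
$(C,E,S)$ of dimension $h^0(N)+h^0(N_{C/S})=h^0(N_{C/V})-1$. A tangent
vector of $\cH$ which fixes $C$ also fixes $S$, since $H^0(N(-C))=0$. It
then fixes $E$, since $H^0(N_{E/S})=0$. So $\cW\to W$ has finite fibers
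and $\dim W=h^0(N_{C/V})-1$.

By Lemma~\ref{lem:good}, $\Hilb^{sc}V$ is singular at $[C]$, so its
dimension there is at most $h^0(N_{C/V})-1$. Hence $W$ is an irreducible
component. The image of $\cW$ contains a dense open subset of $W$. This
gives (b), and shows that $\Hilb^{sc}V$ is singular, hence non-reduced,
at a general point of $W$. Finally, the component of $\Hilb V$ through
$[S]$ is projective. So the curves lying on its members form a closed
set, which contains the image of $\cW$. This gives (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilb}}

Let $\varepsilon:S\to F$ be the contraction of $E$ and $A$ a very ample
divisor on $F$. Put $D=2E-K_V|_S$ and $m=\deg N_{E/V}\ge0$. By adjunction
and \eqref{ses:E}, we have $(D.E)=\deg N(E)|_E=m$. We show that $(C,E,S)$
is good for $n\gg0$ and a general member $C$ of $|n\varepsilon^*A+D|$.
Since the degree of $C$ tends to infinity with $n$, the theorem then
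follows from Proposition~\ref{prop:component}.

Write $D\sim\varepsilon^*D'-mE$ and let $n\gg0$. If $m=0$, then
$n\varepsilon^*A+D$ is the pull-back of a very ample divisor. If $m>0$,
it is very ample, being the sum of the very ample divisor
$m(2\varepsilon^*A-E)$ and a base point free divisor. In both cases $C$
is smooth and connected by Bertini's theorem, and $C\ne E$. We have
$\Delta\sim n\varepsilon^*A$, whence [i].

If a divisor $B$ on $S$ has $(B.E)\ge-1$, then $H^1(\cO_E(B-jE))=0$ for
all $j\ge0$, so the higher direct images of $\cO_S(B)$ under
$\varepsilon$ vanish by the theorem on formal functions. Serre vanishing
on $F$ gives $H^i(S,n\varepsilon^*A+B)=0$ for $i>0$ and $n\gg0$. The
cases $B=\pm E$ give [iii]. The case $B=D$ gives $H^1(\cO_S(C))=0$.
Together with $p_g(S)=0$ this yields $H^1(N_{C/S})=0$, whence [ii].

The case $B=D-E$ shows that $H^0(\cO_S(C))\to H^0(\cO_E(C))$ is
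surjective, so $C\cap E$ is a general divisor of degree $m$ on $E$. The
sections vanishing on it therefore form a general one-dimensional
subspace of $H^0(N(E)|_E)\simeq H^0(\cO_{\mathbb P^1}(m))$. On the other
hand, $H^1(N_{E/V}(E))=0$ because $N_{E/V}$ is globally generated. Since
$N_{E/S}(E)\simeq\cO_{\mathbb P^1}(-2)$, the sequence \eqref{ses:E}
embeds $H^0(N_{E/V}(E))$ in $H^0(N(E)|_E)$ as a hyperplane. A general
one-dimensional subspace meets this hyperplane only in $0$, which is
[iv]. \qed

\section{Application to Hom schemes}\label{hom}

Let $\car k=0$ and let $V_3$ be as in Theorem~\ref{thm:hom}. We use the
fact that the lines on a smooth cubic $3$-fold with nontrivial normal
bundle form a family of dimension at most one (\cite[\S\S6--7]{CG}). The
next lemma takes the place of Sylvester's pentahedral theorem, which is
quoted in~\cite{MN}.

\begin{lem}\label{lem:section}
A general cubic surface is projectively equivalent to a hyperplane
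section of $V_3$ all of whose lines have trivial normal bundle in $V_3$.
\end{lem}

\begin{proof}
The hyperplanes containing a line with nontrivial normal bundle form a
family of dimension at most $3$, so a general hyperplane contains no such
line. Let $G(x_0,\dots,x_4)$ be the equation of $V_3$. It now suffices to
show that the map $\lambda\mapsto G\circ\lambda$, from $\Hom(k^4,k^5)$ to
the space of cubic forms in $z_1,\dots,z_4$, is dominant.

The image of its differential at $\lambda$ is the cubic part of the ideal
generated by the quadrics $(\partial G/\partial x_i)\circ\lambda$. For
$G=\sum x_i^3$ and $\lambda=(\sum z_j,z_1,\dots,z_4)$, this ideal is
generated by $(\sum z_j)^2$ and the squares $z_i^2$. Modulo the $z_i^2$,
the cubic forms have the basis $\mu_i=\prod_{j\ne i}z_j$, and the four
elements $z_i(\sum z_j)^2\equiv2\sum_{j\ne i}\mu_j$ are linearly
independent. So the differential is surjective for the Fermat cubic, and
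hence also for a general $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $S\subset V_3$ be a smooth hyperplane section as in the lemma, $E$ a
line on $S$, and $C\in|2h+2E|$ a smooth curve. Then $C$ has degree $8$
and genus $5$, with $(C^2)=16$, and $\Delta\sim0$. The triple $(C,E,S)$
is good. Indeed, [i] is clear, [ii] holds because $N\simeq\cO_S(h)$ and
$\deg N_{C/S}>\deg K_C$, [iii] follows from $H^1(\cO_S)=H^2(\cO_S)=0$,
and [iv] holds because
$N_{E/V_3}(E)\simeq\cO_{\mathbb P^1}(-1)^{\oplus2}$. By
Lemma~\ref{lem:good}, $h^0(N_{C/V_3})=4+12+1=17$.

We claim that these curves are dense in the moduli space $\mathfrak M_5$.
Let $\mathcal T$ be the space of all triples consisting of a smooth cubic
surface $S\subset\mathbb P^3$, a line $E\subset S$ and a smooth curve
$C\in|2h+2E|$. It is open in a $\mathbb P^{12}$-bundle over an \'etale
cover of the space of smooth cubic surfaces. So the triples with $S$ as
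in Lemma~\ref{lem:section} are dense in $\mathcal T$, and it is enough to
see that $\mathcal T$ dominates $\mathfrak M_5$. A general canonical
curve of genus $5$ is cut out by three general quadrics in $\mathbb P^4$.
Hence it belongs to $|-2K_F|$ for a smooth quartic del Pezzo surface $F$.
The blow-up of $F$ at a general point is a smooth cubic surface with an
exceptional line $E$, and the curve pulls back isomorphically to a member
of $|2h+2E|$. This proves the claim.

The good triples above lie in finitely many components of $\cH$, so one
of these components $\cW$ dominates $\mathfrak M_5$. By
Proposition~\ref{prop:component}, its image contains an irreducible open
subset $U$ of $\Hilb^{sc}V_3$ of dimension $16$ which dominates
$\mathfrak M_5$, and $h^0(N_{C/V_3})=17$ for all $[C]\in U$. For general
$X$, the fiber of $U\to\mathfrak M_5$ over $[X]$ has dimension $16-12=4$.
The embeddings $f:X\to V_3$ with $[f(X)]\in U$ form an open subscheme
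$U_X$ of $\Hom_8(X,V_3)$. It maps onto that fiber with finite fibers,
since $X$ has finitely many automorphisms. Thus $\dim U_X=4$, which is
the expected dimension $\chi(f^*T_{V_3})=16+3(1-5)$. By the normal bundle
sequence, its tangent space at any point $[f]$ has dimension
$$
h^0(f^*T_{V_3})\ \ge\ h^0(N_{f(X)/V_3})-h^1(T_X)=17-12=5 .
$$
So $U_X$ is everywhere singular, and the closure of a $4$-dimensional
component of $U_X$ is the required component.
\end{proof}

\begin{rmk}
The assumption on $V_3$ was used only for the dominance in
Lemma~\ref{lem:section}. Beauville~\cite{Beauville} has proved that a
general cubic surface is isomorphic to a hyperplane section of any given
smooth complex cubic $3$-fold, which settles the last problem
of~\cite{MN}. As anticipated there, Theorem~\ref{thm:hom} therefore holds
for every smooth cubic $3$-fold over $\mathbb C$.
\end{rmk}

\end{document}
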